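\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\er}{\mathbb R}
\newcommand{\ult}{{\rm ult}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\wh}{\widehat}
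\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{On compact spaces with monolithic hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, consistently with CH, every compact space with a monolithic hyperspace is metrizable.
We also show that a nonmetrizable space of that kind may exist when there are no Suslin lines and that, under $\diamondsuit$,
there is one supporting a measure of uncountable type.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Arhangel'ski\u{\i} \cite[Problem II.9]{Ar87} asked when the hyperspace $H(K)$ of a compact space $K$ is monolithic.
Here $H(K)$ is the space of nonempty closed subsets of $K$ with the Vietoris topology. A compact space is {\em monolithic} if the closure of
every infinite subset $A$ has weight at most $|A|$, and {\em $\omega$-monolithic} if this holds for countable $A$.

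If $K$ is metrizable then so is $H(K)$, and the point is whether there are other examples.
Bell \cite{Be96} proved that if $H(K)$ is monolithic then $K$ is monolithic and hereditarily Lindel\"of.
Thus $K$ is either metrizable or an $L$-space, that is, hereditarily Lindel\"of and nonseparable.
He showed that Martin's axiom MA$(\omega_1)$ excludes the second possibility, while a monolithic Suslin continuum does have a monolithic hyperspace.
Let us write SH for Suslin's hypothesis and MH for the statement
\begin{center}
{\em every compact space with a monolithic hyperspace is metrizable.}
\end{center}
Then Bell's results give
\begin{equation}\label{bell}
{\rm MA}(\omega_1)\ \Longrightarrow\ {\rm MH}\ \Longrightarrow\ {\rm SH}.
\end{equation}

Brandsma and van Mill \cite{BM98a} proved that Bell's necessary conditions are sufficient for monotonically normal compacta,
and gave a consistent example outside that class.
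They also examined the compact $L$-space that Kunen \cite{Ku81} built under the continuum hypothesis with the help of a measure.
This is the obvious candidate for a counterexample to MH under CH, but they found that
no Kunen-like $L$-space has a monolithic hyperspace, see \cite{BM98b, BM97}.

These results leave open whether CH refutes MH and whether MH is just another form of Suslin's hypothesis.
As far as we know, neither question has been settled since. We answer both in the negative.
In the first theorem, PID$(\omega_1)$ denotes the dichotomy for $P$-ideals on $\omega_1$ due to Abraham and Todor\v{c}evi\'c \cite{AT97};
it is stated in section \ref{sec:pid}.

\begin{theorem}\label{main1}
Under {\rm PID}$(\omega_1)$, a compact space $K$ is metrizable if and only if $H(K)$ is $\omega$-monolithic.
In particular, {\rm MH} is consistent with {\rm CH}.
\end{theorem}

\begin{theorem}\label{main2}
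It is relatively consistent with {\rm ZFC} that

\begin{enumerate}[(i)]
\item all Aronszajn trees are special, so there are no Suslin lines;
\item $\con=\omega_2$ and Martin's axiom holds for posets with the Knaster property;
\item there is a Corson compact $L$-space $K$ such that $H(K)$ is monolithic.
\end{enumerate}
\end{theorem}

Hence neither implication in (\ref{bell}) can be reversed.
Theorem \ref{main1} also shows that the failure discovered by Brandsma and van Mill cannot be avoided by any construction using CH alone.
With $\diamondsuit$, however, Kunen's method of turning closed sets of positive measure into open ones can be made to work.

\begin{theorem}\label{main3}
Assuming $\diamondsuit$, there is a compact space $K$ such that

\begin{enumerate}[(i)]
\item $H(K)$ is monolithic;
\item $K$ carries a strictly positive Radon probability measure of Maharam type $\omega_1$;
\item $K$ is an $L$-space and a Corson compactum.
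\end{enumerate}
\end{theorem}

Such a space is far from a Suslin line: by \cite{BM98a}, monotonically normal compacta carry only measures of countable type.
The spaces in Theorems \ref{main2} and \ref{main3} can be chosen either zero-dimensional or connected, see Remark \ref{cone}.

Both examples are hereditarily Lindel\"of and have many {\em open} maps onto metrizable compacta.
In the next section we check that this makes the hyperspace monolithic. The remaining three sections, one for each theorem,
are independent of each other.

\section{Preliminaries}

\subsection{Hyperspaces}
All compact spaces are Hausdorff. Given a compact space $K$ and $f\in C(K)$, put $\wh{f}(F)=\max f[F]$ for $F\in H(K)$.
The functions $\wh{f}$ are continuous and separate the points of the compact space $H(K)$.
For $\FF\sub H(K)$ the restriction map $C(\ol{\FF})\to\ell_\infty(\FF)$ is an isometry, so
\begin{equation}\label{test}
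\ol{\FF} \mbox{ is metrizable} \iff \{\wh{f}|\FF: f\in C(K)\} \mbox{ is separable in } \ell_\infty(\FF).
\end{equation}
Note that $K$ embeds into $H(K)$, and that a continuous surjection $\pi:K\to L$ induces a continuous surjection $H(K)\to H(L)$.
Therefore, if $H(K)$ is $\omega$-monolithic then so are $K$ and $H(L)$. For such $\pi$ and $f\in C(K)$ we write
\[ f^\pi(y)=\max\{f(x): \pi(x)=y\} \quad\mbox{for } y\in L.\]
The function $f^\pi$ is upper semicontinuous, and it is continuous if $\pi$ is open.

The necessity of $(a)$ in the following criterion is essentially due to Bell \cite{Be96}.

\begin{proposition}\label{crit}
For a compact space $K$, the hyperspace $H(K)$ is $\omega$-monolithic if and only if

\begin{enumerate}[(a)]
\item $K$ is hereditarily Lindel\"of, and
\item for every continuous map $\pi$ of $K$ onto a metrizable space $L$, the set $\{f^\pi: f\in C(K)\}$ is separable in $\ell_\infty(L)$.
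\end{enumerate}
\end{proposition}

\begin{proof}
Assume $(a)$ and $(b)$, and let $\FF\sub H(K)$ be countable. By $(a)$, every $F\in\FF$ is a zero set, so there is a continuous map $\pi$
onto a metrizable space such that $F=\pi^{-1}[\pi[F]]$ for all $F\in\FF$.
Then $|\wh{f}(F)-\wh{g}(F)|\le\|f^\pi-g^\pi\|$ for $F\in\FF$ and $f,g\in C(K)$, so $\ol{\FF}$ is metrizable by (\ref{test}).

Assume now that $H(K)$ is $\omega$-monolithic. Given $\pi:K\to L$ as in $(b)$, take a countable base $\VV$ of nonempty open subsets of $L$ and put $F_V=\pi^{-1}[\ol{V}]$.
By compactness,
\[ f^\pi(y)=\inf\{\wh{f}(F_V): y\in V\in\VV\},\]
so $(b)$ follows from (\ref{test}) applied to $\{F_V:V\in\VV\}$.

Suppose that $\{x_\alpha:\alpha<\omega_1\}$ is an uncountable discrete subspace of $K$. Take continuous functions $f_\alpha:K\to[0,1]$ with $f_\alpha(x_\alpha)=1$ and
$f_\alpha(x_\beta)=0$ for $\beta\neq\alpha$. Choose a sequence of nonempty sets $A_n\sub\omega_1$ separating the points of $\omega_1$, and let
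$F_n=\ol{\{x_\alpha:\alpha\in A_n\}}$. Then $\wh{f_\alpha}(F_n)$ is $1$ if $\alpha\in A_n$ and $0$ otherwise, which contradicts (\ref{test}).

Finally, if $(a)$ fails then $K$ contains a right-separated subspace $Y$ of type $\omega_1$. As $\ol{Y}$ is not metrizable, $Y$ is not separable.
Hence $Y$ has an uncountable subsequence which is also left-separated, and so discrete. We have just seen that this is impossible.
\end{proof}

\subsection{Boolean algebras}
We write $\ult(\fA)$ for the Stone space of a Boolean algebra $\fA$.
A subalgebra $\fB$ of $\fA$ is {\em relatively complete} if for every $a\in\fA$ there is a least element of $\fB$ above $a$.
This is equivalent to saying that the restriction map $\ult(\fA)\to\ult(\fB)$ is open.
A {\em Corson compactum} is a space homeomorphic to a compact subset of some $\er^\Gamma$ consisting of countably supported points.

\begin{lemma}\label{ba}
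Let $\fA$ be a Boolean algebra of cardinality $\omega_1$ such that

\begin{enumerate}[\bf {A}.1]
\item every countable subset of $\fA$ is contained in a countable relatively complete subalgebra;
\item $\fA$ is generated by a set $\GG$ having countable intersection with every ultrafilter;
\item every ideal of $\fA$ is countably generated.
\end{enumerate}

Then $K=\ult(\fA)$ is a Corson compact $L$-space and $H(K)$ is monolithic.
\end{lemma}

\begin{proof}
By A.2, the natural embedding of $K$ into $\{0,1\}^\GG$ shows that $K$ is Corson compact. It has weight $\omega_1$, so it is not separable.
By A.3, every open subset of $K$ is $\sigma$-compact, so $K$ is hereditarily Lindel\"of.

By A.1, every continuous map $\pi$ of $K$ onto a metrizable space factors through an open map $\rho:K\to\ult(\fB)$ with $\fB$ countable.
The functions $f^\rho$ lie in the separable space $C(\ult(\fB))$ and $\|f^\pi-g^\pi\|\le\|f^\rho-g^\rho\|$.
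Thus $H(K)$ is $\omega$-monolithic by Proposition \ref{crit}. Being of weight $\omega_1$, it is monolithic.
\end{proof}

\begin{remark}\label{cone}
The last argument applies also to $K\times[0,1]$, with $\rho\times{\rm id}$ in place of $\rho$.
It follows that the cone $\{(tx,t): x\in K,\ t\in[0,1]\}$ over $K\sub\{0,1\}^\GG$ is a connected Corson compact $L$-space with a monolithic hyperspace.
If $\mu$ is a strictly positive measure of type $\omega_1$ on $K$ then its product with the Lebesgue measure induces such a measure on the cone.
\end{remark}

\section{Under the $P$-ideal dichotomy}\label{sec:pid}

Let $\II$ be an ideal of countable subsets of $\omega_1$ containing all finite sets. It is a {\em $P$-ideal} if for every sequence of
$I_n\in\II$ there is $I\in\II$ such that all the sets $I_n\sm I$ are finite. The principle PID$(\omega_1)$ says that
for every such $P$-ideal one of the following holds:

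\begin{enumerate}[\bf P.1]
\item there is an uncountable $A\sub\omega_1$ all of whose countable subsets are in $\II$;
\item $\omega_1$ is a countable union of sets having no infinite subsets in $\II$.
\end{enumerate}

Abraham and Todor\v{c}evi\'c \cite{AT97} proved that PID$(\omega_1)$ is consistent with CH. They derived SH from it by
considering the countable sets that are almost disjoint from every set of predecessors in a tree.
We use an ideal of the same kind, so we first have to find a suitable tree with countable levels.

For a compact $K\sub[0,1]^{\omega_1}$ let $K_\alpha=\{x|\alpha:x\in K\}$. We write $f^\alpha$ for $f^\pi$, where $\pi:K\to K_\alpha$ is the projection.

\begin{lemma}\label{tree}
Let $K\sub[0,1]^{\omega_1}$ be a nonempty compact space such that $H(K)$ is $\omega$-monolithic.
There are countable sets $D_\alpha\sub K_\alpha$ such that $D_0=\{\emptyset\}$ and, whenever $\beta<\alpha<\omega_1$,

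\begin{enumerate}[(i)]
\item $t|\beta\in D_\beta$ for every $t\in D_\alpha$;
\item if $s\in D_\beta$, $f\in C(K)$ and $f^\beta(s)>r$ then $f^\alpha(t)>r$ for some $t\in D_\alpha$ extending $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on $\alpha>0$. By Proposition \ref{crit}, there is a countable $C\sub C(K)$ such that
$\{f^\alpha:f\in C\}$ is norm dense in $\{f^\alpha:f\in C(K)\}$.
Since $\|f^\beta-g^\beta\|\le\|f^\alpha-g^\alpha\|$ for $\beta<\alpha$, it suffices to get $(ii)$ for $f\in C$ and rational $r$.
This leaves countably many quadruples $(\beta,s,f,r)$, and for each of them we put one point into $D_\alpha$.

If $\alpha=\gamma+1$, extend $s$ to $s'\in D_\gamma$ with $f^\gamma(s')>r$ (where $s'=s$ if $\beta=\gamma$), and take $x\in K$ extending $s'$ with $f(x)>r$.

If $\alpha$ is a limit ordinal, fix $r'$ with $r<r'<f^\beta(s)$ and a sequence $\beta=\beta_0<\beta_1<\ldots$ converging to $\alpha$.
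The inductive assumption gives $s=s_0\sub s_1\sub\ldots$ such that $s_n\in D_{\beta_n}$ and $f^{\beta_n}(s_n)>r'$.
By compactness, some $x\in K$ extends all the $s_n$ and satisfies $f(x)\ge r'$.

In both cases $t=x|\alpha$ is as required in $(i)$ and $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $H(K)$ is $\omega$-monolithic while $K$ is not metrizable. Then $K$ is nonseparable. It is also hereditarily Lindel\"of, and hence first-countable.
Shapirovski\u{\i} \cite{Sh80} proved that every compact space of countable tightness has a point-countable $\pi$-base.
A $\pi$-base of $K$ must be uncountable, so we get a point-countable family $\{U_\alpha:\alpha<\omega_1\}$ of distinct nonempty open sets.
For every $\alpha$ choose a continuous function $K\to[0,1]$ that vanishes outside $U_\alpha$ and attains the value $1$.
Replacing $K$ by its image under the diagonal of those functions, we can assume that

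\begin{enumerate}[--]
\item $K\sub[0,1]^{\omega_1}$ and every $x\in K$ has countable support;
\item for every $\alpha$ there is $x\in K$ with $x(\alpha)=1$.
\end{enumerate}

Apply Lemma \ref{tree}$(ii)$ to $\beta=0$ and the $\alpha$th coordinate function. This gives $x_\alpha\in K$ such that
$x_\alpha(\alpha)>1/2$ and $x_\alpha|(\alpha+1)\in D_{\alpha+1}$. Put
\[ S_\alpha=\{\xi\le\alpha: x_\alpha(\xi)\ge 1/2\}.\]
Then $\alpha\in S_\alpha$ and, by \ref{tree}$(i)$, for every $\delta<\omega_1$ the family $\{S_\alpha\cap\delta:\alpha<\omega_1\}$ is countable.
We enumerate it as $\{T^\delta_k:k<\omega\}$.

Let $\II$ be the ideal of countable sets $I\sub\omega_1$ such that $I\cap S_\alpha$ is finite for every $\alpha$.
If $I_n\in\II$ are subsets of $\delta$ then $\bigcup_n (I_n\sm\bigcup_{k\le n}T^\delta_k)$ is in $\II$ and almost contains every $I_n$.
Hence $\II$ is a $P$-ideal. We show that it satisfies neither P.1 nor P.2.

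Let $A$ be as in P.1; then all the sets $A\cap S_\alpha$ are finite.
Take an uncountable $B\sub A$ such that the sets $A\cap S_\beta$, $\beta\in B$, form a $\Delta$-system whose root is disjoint from $B$.
For a fixed $\alpha\in B$ there are only countably many $\beta\in B$ with $\alpha\in S_\beta$ or $x_\alpha(\beta)\neq 0$.
Shrinking $B$, we can therefore assume that $x_\beta(\alpha)<1/2$ for all distinct $\alpha,\beta\in B$.
Then $\{x_\alpha:\alpha\in B\}$ is an uncountable discrete subspace of $K$, a contradiction.

If P.2 holds then there is an uncountable set $A$ having no infinite subsets in $\II$.
\medskip

\noindent {\sc Claim.} For every $\delta<\omega_1$, the set $A\cap\delta$ is covered by finitely many $S_\alpha$.
\medskip

Otherwise, as the sets $S_\alpha$ cover $\omega_1$, we can choose distinct $\xi_n\in (A\cap\delta)\sm\bigcup_{k\le n}T^\delta_k$.
Then $\{\xi_n:n<\omega\}\in\II$, contrary to the choice of $A$.

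The least number of sets needed in Claim is a nondecreasing function of $\delta<\omega_1$, so it is bounded by some $n\ge 1$. Consequently, the compact sets
\[ \{(y_1,\ldots,y_n)\in K^n: \max_{i\le n} y_i(\xi)\ge 1/2 \mbox{ for all } \xi\in A\cap\delta\}\]
are nonempty. They decrease with $\delta$, so they have a common point $(y_1,\ldots,y_n)$.
Then one of the $y_i$ has uncountable support, again a contradiction.
\end{proof}

\section{An example without Suslin lines}\label{sec:sh}

We shall define a Boolean algebra from a Suslin tree, using only a property of the tree that survives specializing it.

By a {\em coherent tree} we mean a set $S\sub\omega^{<\omega_1}$, closed under initial segments, such that for every $\alpha<\omega_1$
the level $S\cap\omega^\alpha$ consists of all finite modifications of a single function. The levels are then countable and every node has
extensions of any greater countable length. It is well known that under $\diamondsuit$ there is a coherent tree which is Suslin, see \cite{La99} and \cite{Ko03}.
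We write $|s|$ for the length of $s\in S$, and put $s|\alpha=s$ if $|s|\le\alpha$.

We think of the value $0$ as a blank, so $s\in S$ represents the partial function
\[ \ol{s}=\{(\xi,s(\xi)): \xi<|s|,\ s(\xi)\neq 0\}.\]
Say that $s$ and $t$ {\em agree} if $\ol{s}\cup\ol{t}$ is a function. In that case $\ol{s}\cup\ol{t}$ is represented by a finite modification
of the longer of the two nodes; we denote this element of $S$ by $s\vee t$.

\begin{definition}\label{narrow}
For $s,t\in S$ with $|s|<|t|$ we write
\begin{align*}
& s<_1 t \quad\mbox{if } s(\xi)\in\{0,t(\xi)\} \mbox{ for every } \xi<|s|;\\
& s<_2 t \quad\mbox{if } t(\xi)\in\{0,s(\xi)\} \mbox{ for every } \xi<|s|.
\end{align*}
A coherent tree $S$ is {\em narrow} if, for $i=1,2$, every uncountable subset of $S$ contains nodes $s,t$ with $s<_i t$.
\end{definition}

Each of the two relations implies that $s$ and $t$ agree. Both hold if $t$ properly extends $s$, so every coherent Suslin tree is narrow.
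The definition is in the spirit of Suslin towers and oriented gaps, for which see Borodulin-Nadzieja and Chodounsk\'y \cite{BC15}.
The relation $<_1$ will give the space, while $<_2$ is needed only in Lemma \ref{spec}.

\begin{theorem}\label{space}
If there is a narrow coherent tree then there is a Corson compact $L$-space with a monolithic hyperspace.
\end{theorem}

\begin{proof}
Let $S$ be such a tree and let $\Omega=(\omega\sm\{0\})^{\omega_1}$. For $s\in S$ put $[s]=\{z\in\Omega:\ol{s}\sub z\}$.
We apply Lemma \ref{ba} to the algebra $\fA$ of subsets of $\Omega$ generated by all the sets $[s]$.
Every element of $\fA$ is determined by countably many coordinates, and for every coordinate there is a generator that depends on it. Hence $|\fA|=\omega_1$.

We have $[s]\cap[t]=[s\vee t]$ if $s$ and $t$ agree, and $[s]\cap[t]=\emptyset$ otherwise.
Therefore every element of $\fA$ is a finite union of {\em basic sets}
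\[ W=[s]\sm\bigcup_{t\in F}[t],\]
where $F\sub S$ is finite, and $\ol{s}\sub\ol{t}$, $|s|\le|t|$ for every $t\in F$.
Given such a representation and $\alpha<\omega_1$, call $t\in F$ {\em $\alpha$-low} if $\dom(\ol{t}\sm\ol{s})\sub\alpha$.
Otherwise $t$ is {\em $\alpha$-high}, and we fix $\xi_t\ge\alpha$ in $\dom(\ol{t})\sm\dom(\ol{s})$.
\medskip

\noindent {\sc Claim 1.} The countable algebra $\fA_\alpha$ generated by $\{[s]:|s|\le\alpha\}$ is relatively complete in $\fA$.
\medskip

For a basic set $W$ as above consider
\[ W'=[s|\alpha]\sm\bigcup\{[t|\alpha]: t\in F \mbox{ is $\alpha$-low}\}\in\fA_\alpha.\]
If $t$ is $\alpha$-low then $[s]\cap[t|\alpha]=[t]$, so $W\sub W'$.
Conversely, any $z\in W'$ can be changed at coordinates $\ge\alpha$ to get an element of $W$: we make it extend $\ol{s}$ and give it,
at the finitely many coordinates $\xi_t$, a value greater than all the numbers $t(\xi_t)$.
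As elements of $\fA_\alpha$ are determined by coordinates below $\alpha$, $W'$ is the least of them containing $W$.
Taking finite unions, we get the claim and hence A.1.
\medskip

\noindent {\sc Claim 2.} An ultrafilter on $\fA$ contains $[s]$ for only countably many $s\in S$.
\medskip

Otherwise there are uncountably many pairwise agreeing nodes, and the corresponding sets $[s]$ have a common point $z\in\Omega$.
Passing to initial segments, we find for every $\alpha$ a node $s_\alpha$ of length $\alpha$ with $z\in[s_\alpha]$.
Let $t_\alpha\in S$ be $s_\alpha$ followed by the value $z(\alpha)+1$. There are $\alpha<\beta$ with $t_\alpha<_1t_\beta$.
Then $s_\beta(\alpha)=z(\alpha)+1$, contrary to $z\in[s_\beta]$. This proves the claim and A.2.
\medskip

Suppose that A.3 fails. Then there are basic sets
\[ W_\alpha=[s_\alpha]\sm\bigcup_{t\in F_\alpha}[t],\quad \alpha<\omega_1,\]
none of which is covered by finitely many of its predecessors.

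Assume first that $|s_\alpha|<\alpha$ for stationarily many $\alpha$. By the pressing down lemma, there is an uncountable set $A$ such that
$s_\alpha=s$ for all $\alpha\in A$. We can assume that the sets $F_\alpha$, $\alpha\in A$, form a $\Delta$-system with root $F$.
By Claim 2, no ultrafilter contains all the sets $\bigcup\{[t]:t\in F_\alpha\sm F\}$, $\alpha\in A$, so finitely many of them have empty intersection.
The corresponding sets $W_\alpha$ cover $[s]\sm\bigcup_{t\in F}[t]$. Thus they cover every $W_\beta$ with $\beta\in A$, a contradiction.

Hence $|s_\alpha|\ge\alpha$ for all $\alpha$ from a club of limit ordinals. For such $\alpha$, by coherence,
\[ P_\alpha=\{\ol{t}\sm\ol{s_\alpha}: t\in F_\alpha \mbox{ is $\alpha$-low}\}\]
is a finite family of finite subsets of $\alpha\times\omega$. Pressing down, we get an uncountable set $A$ of such ordinals on which $P_\alpha$ is constant.
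For $\alpha\in A$ extend $s_\alpha$ to a node longer than all $t\in F_\alpha$, and then put a sufficiently large value at the coordinates $\xi_t$.
This gives $r_\alpha\in S$ such that
\[ r_\alpha|\alpha=s_\alpha|\alpha,\quad [r_\alpha]\sub[s_\alpha],\quad [r_\alpha]\cap[t]=\emptyset \mbox{ for all $\alpha$-high } t\in F_\alpha.\]
Shrink $A$ so that $|r_\alpha|<\beta$ whenever $\alpha<\beta$ are in $A$. As $S$ is narrow, there are $\alpha<\beta$ in $A$ with $r_\alpha<_1 r_\beta$.
Since $r_\beta|\beta=s_\beta|\beta$, we get
\[ W_\beta\sub[s_\beta]\sub[r_\alpha].\]
Thus $W_\beta$ is contained in $[s_\alpha]$ and misses $[t]$ for every $\alpha$-high $t\in F_\alpha$.
If $t\in F_\alpha$ is $\alpha$-low then $\ol{t}\sm\ol{s_\alpha}=\ol{t'}\sm\ol{s_\beta}$ for some $t'\in F_\beta$.
Then $[t]\cap[s_\beta]\sub[t']$, so $W_\beta$ misses $[t]$ in this case too. Hence $W_\beta\sub W_\alpha$, and this contradiction proves A.3.
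\end{proof}

Let us say that a poset $Q$ {\em respects} a coherent tree $S$ if, for $i=1,2$ and every sequence of pairs $(q_\alpha,s_\alpha)\in Q\times S$, $\alpha<\omega_1$,
with distinct $s_\alpha$, there are $\alpha\neq\beta$ such that $q_\alpha,q_\beta$ are compatible and $s_\alpha<_i s_\beta$.
This holds if and only if $Q$ is $ccc$ and forces that $S$ is narrow.
Indeed, for the forward implication we let the conditions $q_\alpha$ decide distinct elements of a given uncountable subset of $S$.
For the converse, recall that in a $ccc$ poset some condition forces that $q_\alpha$ is in the generic filter for uncountably many $\alpha$.

Clearly, a poset with the Knaster property respects every narrow tree.

For an Aronszajn tree $U$, let $Q_U$ be the poset of finite partial functions from $U$ to $\omega$ that take distinct values at distinct comparable nodes.
For $a,b\sub U$ write $a\perp b$ if no element of $a$ is comparable with an element of $b$.
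We use the lemma of Baumgartner, Malitz and Reinhardt \cite{BMR70}: every uncountable family of pairwise disjoint finite subsets of $U$
contains distinct $a,b$ with $a\perp b$.

\begin{lemma}\label{spec}
If $S$ is a narrow coherent tree then $Q_U$ respects $S$ for every Aronszajn tree $U$.
\end{lemma}

\begin{proof}
Consider pairs $(q_\alpha,s_\alpha)$ as above. Passing to a subsequence, we can assume that

\begin{enumerate}[--]
\item the lengths $|s_\alpha|$ strictly increase, so $|s_\alpha|\ge\alpha$;
\item the domains of the $q_\alpha$ form a $\Delta$-system, and the $q_\alpha$ coincide on its root;
\item the remaining parts $a_\alpha$ of the domains have the same size $n$;
\item for $\alpha<\beta$, every node in $a_\alpha$ has smaller height than every node in $a_\beta$.
\end{enumerate}

The case $n=0$ is trivial, so let $n\ge 1$. If $a_\alpha\perp a_\beta$ then $q_\alpha$ and $q_\beta$ are compatible. It is therefore enough to prove the following,
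which we do first for $i=2$ and then for $i=1$.
\medskip

\noindent {\sc Claim.} Every uncountable $A\sub\omega_1$ contains $\alpha<\beta$ with $a_\alpha\perp a_\beta$ and $s_\alpha<_i s_\beta$.
\medskip

Fix $\gamma<\omega_1$ and take an uncountable subset of $A\sm\gamma$ on which $s_\alpha|\gamma$ is constant.
By the lemma just quoted and the Dushnik--Miller theorem $\omega_1\to(\omega_1,\omega)^2$, that subset contains a set $B_\gamma$ of size $n+1$
such that $a_\alpha\perp a_{\alpha'}$ for distinct $\alpha,\alpha'\in B_\gamma$.
If $i=1$, we use the case $i=2$ of Claim in place of the quoted lemma. In this way we also get that the nodes $s_\alpha$, $\alpha\in B_\gamma$, pairwise agree.

We now define a node $r_\gamma$ of length $\max\{|s_\alpha|:\alpha\in B_\gamma\}$.
If $i=1$, let $r_\gamma=\bigvee_{\alpha\in B_\gamma}s_\alpha$.
If $i=2$, consider for a given $\xi$ those values $s_\alpha(\xi)$, $\alpha\in B_\gamma$, that are defined; let $r_\gamma(\xi)$ be their common value if they are all equal, and $0$ otherwise.
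In both cases $r_\gamma\in S$ by coherence, and $r_\gamma|\gamma=s_\alpha|\gamma$ for every $\alpha\in B_\gamma$.

Take an uncountable set $\Gamma$ such that $|r_\gamma|<\delta$ whenever $\gamma<\delta$ are in $\Gamma$; note that then $B_\gamma\sub\delta$.
As $S$ is narrow, there are $\gamma<\delta$ in $\Gamma$ with $r_\gamma<_i r_\delta$. Fix $\beta\in B_\delta$.
Since $s_\beta|\delta=r_\delta|\delta$, we have $r_\gamma<_i s_\beta$. By the definition of $r_\gamma$, this gives
\[ s_\alpha<_i s_\beta \quad\mbox{for every } \alpha\in B_\gamma.\]
The predecessors of a node of $U$ form a chain, so they meet at most one of the sets $a_\alpha$, $\alpha\in B_\gamma$.
As $|a_\beta|=n<|B_\gamma|$, there is $\alpha\in B_\gamma$ with $a_\alpha\perp a_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Start from a model of GCH and $\diamondsuit$, and fix a coherent Suslin tree $S$.
Perform the usual finite support iteration $\langle \mathbb P_\eta:\eta\le\omega_2\rangle$ for Martin's axiom, but use only those
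posets of size at most $\omega_1$ that respect $S$ in the current model. At the other stages use the trivial poset.

We check by induction that every $\mathbb P_\eta$ respects $S$. This is clear for $\eta=0$ and at successor stages.
Let $\eta$ be a limit ordinal and consider pairs $(q_\alpha,s_\alpha)\in\mathbb P_\eta\times S$ with distinct $s_\alpha$.
We can assume that the supports of the $q_\alpha$ form a $\Delta$-system whose root is contained in some $\xi<\eta$.
As $\mathbb P_\xi$ respects $S$, for a given $i$ there are $\alpha\neq\beta$ such that $s_\alpha<_is_\beta$ and $q_\alpha|\xi$, $q_\beta|\xi$ are compatible.
Then $q_\alpha$ and $q_\beta$ are compatible too.

Hence, in the final model, $S$ is narrow and $\con=\omega_2$. In particular, $(iii)$ holds by Theorem \ref{space}.

Moreover, MA$(\omega_1)$ holds there for all posets respecting $S$. Indeed, respecting $S$ passes to subposets that preserve compatibility,
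so it suffices to consider posets on $\omega_1$. Such a poset, together with $\omega_1$ dense sets, belongs to an intermediate model.
It respects $S$ in that model and in all later ones, since a counterexample would remain one in the final model.
Thus the bookkeeping makes us force with it at one of those stages.

Now $(ii)$ follows at once. By Lemma \ref{spec}, applied in the final model, MA$(\omega_1)$ holds for every poset $Q_U$, and this gives $(i)$.
\end{proof}

\section{An example supporting a measure}\label{sec:measure}

Let $\lambda$ be the product of Lebesgue measures on $[0,1]^{\omega_1}$ and let $\fM$ be its measure algebra.
We write $z_\alpha$ for the coordinate functions, $\fM_\alpha$ for the complete subalgebra of elements determined by coordinates below $\alpha$,
and $E_\alpha$ for the conditional expectation with respect to $\fM_\alpha$.
Elements of $\fM$ are identified with their characteristic functions, and inequalities between functions are meant almost everywhere.
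For a subalgebra $\fB\sub\fM$, a function is {\em $\fB$-simple} if it is a finite linear combination of elements of $\fB$.

We shall define countable algebras $\fA_\alpha\sub\fM_\alpha$ and ideals $J_\alpha$ of $\fA_\alpha$ (not necessarily proper) such that, for $\beta<\alpha<\omega_1$,

\begin{enumerate}[\bf R.1]
\item $\fA_\alpha$ is generated by $\bigcup_{\xi\le\alpha}J_\xi$;
\item every element of $J_\alpha$ lies below an element of $J_\beta$;
\item $E_\beta a$ is $\fA_\beta$-simple for every $a\in\fA_\alpha$;
\item for every $a\in J_\beta$ and $\eps>0$ there is $b\in J_\alpha$ with $b\le a$ and $E_\beta b\ge(1-\eps)a$.
\end{enumerate}

As in Kunen's construction \cite{Ku81}, the new generators at limit steps will be countable intersections of old elements.
Their particular form, and the use of independence to keep control of their projections, are adapted from Plebanek \cite{Pl20},
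who constructed under $\diamondsuit$ a Corson compactum with a measure of type $\omega_1$ and an $\omega$-monolithic space of probability measures.
Our additional task is to make the space hereditarily Lindel\"of. Kunen's argument for this is not available here, see Remark \ref{normal}.

Since $\diamondsuit$ implies CH, we can write $\fM=\{m_\xi:\xi<\omega_1\}$. We also fix a $\diamondsuit$-sequence $\langle A_\delta:\delta<\omega_1\rangle$.
For a limit ordinal $\delta$, once the algebras below $\delta$ are defined, we put
\[ \fB_\delta=\bigcup_{\beta<\delta}\fA_\beta,\qquad \HH_\delta=\fB_\delta\cap\{m_\xi:\xi\in A_\delta\}.\]

\begin{construction}\label{succ}
We start with $\fA_0=J_0=\{0,1\}$. Given $\fA_\alpha$ and $J_\alpha$, let $R_\alpha$ be the countable subfield of $\er$ generated by $\lambda[\fA_\alpha]$, and let
$\fC_\alpha$ be the algebra generated by the events $\{z_\alpha<r\}$, $r\in R_\alpha$.
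Let $J_{\alpha+1}$ consist of all finite joins of elements $a\wedge c$, where $a\in J_\alpha$ and $c\in\fC_\alpha$, and define $\fA_{\alpha+1}$ by R.1.

Then $J_{\alpha+1}$ is an ideal of the algebra generated by $\fA_\alpha\cup\fC_\alpha$, and so of $\fA_{\alpha+1}$.
Condition R.2 is clear, and R.4 holds as $J_\alpha\sub J_{\alpha+1}$.
Condition R.3 follows from the independence of $\fC_\alpha$ and $\fM_\alpha$, and from the formula $E_\beta=E_\beta E_\alpha$ for $\beta\le\alpha$.
\end{construction}

The limit step needs the following observation.

\begin{lemma}\label{trim}
Suppose that the construction has been carried out below a limit ordinal $\delta$.
Let $\beta<\delta$, $d\in J_\beta$ and $h\in\fB_\delta$. If $r\in(0,1)$ is rational and $E_\beta h>r$ then, for arbitrarily large $\gamma<\delta$,
there is $c\in J_\gamma$ such that $c\le h\wedge d$ and $E_\beta c=rd$.
\end{lemma}

\begin{proof}
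As $E_\beta h$ is simple, $E_\beta h\ge r+\eps$ for some $\eps>0$. Take any $\alpha$ with $\beta<\alpha<\delta$ and $h\in\fA_\alpha$.
By R.4, there is $b\in J_\alpha$ with $b\le d$ and $E_\beta b\ge(1-\eps)d$. Then $e=h\wedge b\in J_\alpha$ satisfies $E_\beta e\ge rd$.
By R.3, $E_\beta e=\sum_i t_id_i$ for a finite partition of $d$ into nonzero $d_i\in\fA_\beta$.
Here $t_i=\lambda(e\wedge d_i)/\lambda(d_i)\in R_\alpha$ and $t_i\ge r$. Therefore
\[ c=\bigvee_i \big(e\wedge d_i\wedge\{z_\alpha<r/t_i\}\big)\]
is in $J_{\alpha+1}$ and has the required properties.
\end{proof}

\begin{construction}\label{limit}
Let $\delta$ be a limit ordinal and put $\eps_n=4^{-n-1}$.
Let $(a_n,k_n)$ enumerate $\fB_\delta\times\omega$, and let $(\xi_n,e_n)$ enumerate the pairs $(\xi,e)$ with $\xi<\delta$ and $e\in J_\xi$.
In both lists every pair is repeated infinitely often.

Starting from $\beta_0=0$ and $c_{-1}=0$, we choose increasing $\beta_n<\delta$, elements $d_n\in J_{\beta_n}$, $c_n\in J_{\beta_{n+1}}$ and numbers $r_n$ so that
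\begin{equation}\label{cn}
c_{n-1}\le d_n,\qquad c_n\le d_n,\qquad E_{\beta_n}c_n=r_nd_n.
\end{equation}

Suppose that $\beta_n$ and $c_{n-1}$ are given. If $\xi_n<\beta_n$, use R.4 to find $b_n\in J_{\beta_n}$ with $b_n\le e_n$ and $E_{\xi_n}b_n\ge(1-\eps_n)e_n$.
Otherwise let $b_n=0$. Put
\[ d_n=b_n\vee c_{n-1},\qquad w_n=a_n\wedge d_n\wedge\bigwedge_{k_n\le m<n}c_m.\]
Say that $n$ is {\em active} if $a_n\in\fA_{\beta_n}$ (so that $w_n\in\fA_{\beta_n}$) and there is $h_n\in\HH_\delta$ such that $E_{\beta_n}h_n>1-\eps_n$ on $w_n$.

If $n$ is active, let $r_n=1-\eps_n$ and $h=h_n\vee(1\sm w_n)$. If not, let $r_n=1-\eps_n/4$ and $h=1$.
In either case $E_{\beta_n}h>r_n$, so Lemma \ref{trim} gives $\beta_{n+1}>\max(\beta_n,\xi_n)$ and $c_n\in J_{\beta_{n+1}}$ below $h$ satisfying (\ref{cn}). In particular,
\begin{equation}\label{active}
w_n\wedge c_n\le h_n\quad\mbox{whenever $n$ is active.}
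\end{equation}

Note that $\sup_n\beta_n=\delta$. Finally, put
\[ g_n=\bigwedge_{m\ge n}c_m\in\fM_\delta,\qquad J_\delta=\{a\wedge g_n: a\in\fB_\delta,\ n<\omega\},\]
and define $\fA_\delta$ by R.1.
\end{construction}

\begin{lemma}\label{ok}
The family $J_\delta$ is an ideal of $\fA_\delta$, and {\rm R.2--R.4} hold for $\alpha=\delta$.
\end{lemma}

\begin{proof}
Write $s_n=\prod_{m\ge n}r_m$; then $s_n\to 1$. By (\ref{cn}), for $m>n$ we have
\[ E_{\beta_m}(c_n\wedge\ldots\wedge c_m)=r_m\cdot(c_n\wedge\ldots\wedge c_{m-1}).\]
Hence $E_{\beta_n}(c_n\wedge\ldots\wedge c_m)=r_n\cdots r_m\, d_n$ and, in the limit,
\begin{equation}\label{gn}
E_{\beta_n}g_n=s_nd_n.
\end{equation}

For $k<n$ we have $g_k=c_k\wedge\ldots\wedge c_{n-1}\wedge g_n$. Thus every $u\in\fA_\delta$ can be written, for all large $n$, as
$u=(a\wedge g_n)\vee(a'\sm g_n)$ with $a,a'\in\fA_{\beta_n}$. It follows that $J_\delta$ is the ideal of $\fA_\delta$ generated by the increasing sequence of $g_n$.
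It also follows, by (\ref{gn}), that $E_{\beta_n}u$ is $\fA_{\beta_n}$-simple for all large $n$, and this gives R.3.
Condition R.2 holds because $g_k\le c_n\in J_{\beta_{n+1}}$ for all $n\ge k$.

To check R.4, take $\xi<\delta$ and $e\in J_\xi$. There are arbitrarily large $n$ with $(\xi_n,e_n)=(\xi,e)$ and $\xi<\beta_n$.
For such $n$, the element $b=b_n\wedge g_n\in J_\delta$ lies below $e$ and $E_{\beta_n}b=s_nb_n$. Hence $E_\xi b\ge s_n(1-\eps_n)e$.
\end{proof}

This completes the construction of the algebra $\fA=\bigcup_{\alpha<\omega_1}\fA_\alpha$.
Given a limit ordinal $\delta$, say that a family $\HH\sub\fA$ {\em dominates} $g\in J_\delta$ {\em at} $\delta$ if for every $\beta<\delta$ and $\eps>0$
there is $h\in\HH$ with $E_\beta h\ge E_\beta g-\eps$.

\begin{lemma}\label{dom}
For every $\HH\sub\fA$ there are stationarily many limit ordinals $\delta$ such that every $g\in J_\delta$ dominated by $\HH$ at $\delta$
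lies below an element of $\HH\cap\fB_\delta$.
\end{lemma}

\begin{proof}
For every $\beta$ there are only countably many $\fA_\beta$-simple functions $\vf$ with rational values.
Hence there is a club of limit ordinals $\delta$ such that $\fB_\delta\sub\{m_\xi:\xi<\delta\}$ and, for all $\beta<\delta$ and all such $\vf$,
if $E_\beta h\ge\vf$ for some $h\in\HH$ then the same holds for some $h\in\HH\cap\fB_\delta$.
By $\diamondsuit$, stationarily many of those $\delta$ satisfy $\HH_\delta=\HH\cap\fB_\delta$. Fix such $\delta$ and let $g\in J_\delta$ be dominated by $\HH$ at $\delta$.
Approximating $E_\beta g$ by simple functions with rational values, we see that $g$ is dominated by $\HH_\delta$ as well.

In the notation of \ref{limit}, write $g=a\wedge g_k$ and take $n>k$ such that $(a_n,k_n)=(a,k)$ and $a\in\fA_{\beta_n}$.
Then $g=w_n\wedge g_n$, so $E_{\beta_n}g=s_nw_n$. If $n$ were not active, we would have
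\[ s_n\ge 1-\eps_n/4-\sum_{m>n}\eps_m=1-\frac{7}{12}\eps_n>1-\eps_n.\]
But then domination would give $h\in\HH_\delta$ with $E_{\beta_n}h>1-\eps_n$ on $w_n$, which means that $n$ is active.
Thus $n$ is active, and $g\le w_n\wedge c_n\le h_n$ by (\ref{active}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $K=\ult(\fA)$. The restriction of $\lambda$ to $\fA$ defines a strictly positive Radon probability measure $\mu$ on $K$.
By R.4 with $\beta=0$, for every $\alpha$ there is $a\in J_\alpha$ with $\lambda(a)\ge 1/2$.
The symmetric difference of $a\wedge\{z_\alpha<1/2\}\in\fA_{\alpha+1}$ with any element of $\fM_\alpha$ has measure at least $1/4$.
Hence $|\fA|=\omega_1$ and $\mu$ is of type $\omega_1$. It remains to verify the conditions of Lemma \ref{ba}.

For $a\in\fA$, the event $\{E_\beta a>0\}$ is the least element of $\fM_\beta$ above $a$, and it belongs to $\fA_\beta$ by R.3.
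Thus every $\fA_\beta$ is relatively complete in $\fA$, and A.1 holds.
\medskip

\noindent {\sc Claim 1.} Every $p\in K$ is disjoint from $J_\alpha$ for all large $\alpha<\omega_1$.
\medskip

Otherwise, by R.2, $p$ meets every $J_\beta$. Given $a\in p\cap J_\beta$ and $N\ge 1$, one of the elements
$a\wedge\{j/N\le z_\beta<(j+1)/N\}$, $j<N$, is in $p$. Its complement $h$ satisfies $h\notin p$ and $E_\beta h\ge 1-1/N$.
Therefore $\HH=\fA\sm p$ dominates all elements of $J_\delta$ at every limit $\delta$. By Lemma \ref{dom}, $p\cap J_\delta=\emptyset$ for some $\delta$, a contradiction.

Claim 1 gives A.2 for $\GG=\bigcup_\alpha J_\alpha$. To prove A.3, fix an ideal $\UU$ of $\fA$.
For every $a\in\fA\sm\UU$ choose an ultrafilter $p_a$ containing $a$ and disjoint from $\UU$.
Consider also the triples $\tau=(\beta,\vf,\eta)$, where $\beta<\omega_1$, $\vf$ is an $\fA_\beta$-simple function with rational values and $\eta>0$ is rational.
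Let $X_\tau$ be the set of countable ordinals $\alpha>\beta$ for which there are $u\in\UU$ and $v\in\fA_\alpha$ such that
\begin{equation}\label{witness}
E_\alpha u\ge\eta v\quad\mbox{and}\quad E_\beta v\ge\vf.
\end{equation}
By Claim 1 and a closing-off argument, there is a club of limit ordinals $\delta$ such that

\begin{enumerate}[(a)]
\item $p_a\cap J_\delta=\emptyset$ for every $a\in\fB_\delta\sm\UU$;
\item if $\tau=(\beta,\vf,\eta)$, $\beta<\delta$ and $X_\tau$ is countable then $X_\tau\sub\delta$.
\end{enumerate}

Fix $\delta$ from this club which satisfies the assertion of Lemma \ref{dom} for $\HH=\UU$. We shall show that $\UU\cap\fB_\delta$ generates $\UU$.

Let $u\in\UU$. By R.1 and R.2, there are $a\in\fB_\delta$ and $e\in J_\delta$ such that $u\sm e=a\sm e$.
Then $a\in\UU$, since otherwise (a) would give $a\sm e\in p_a\cap\UU$. Put
\[ g=\{E_\delta(u\wedge e)>0\}.\]
Then $g\in\fA_\delta$ and $g\le e$, so $g\in J_\delta$. Moreover, $u\le a\vee g$ and, by R.3, $E_\delta(u\wedge e)\ge\eta g$ for some rational $\eta>0$.
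By the choice of $\delta$, the following claim puts $g$ below an element of $\UU\cap\fB_\delta$, and so completes the proof.
\medskip

\noindent {\sc Claim 2.} The ideal $\UU$ dominates $g$ at $\delta$.
\medskip

Given $\beta<\delta$ and $\eps>0$, take an $\fA_\beta$-simple $\vf$ with rational values such that $E_\beta g-\eps\le\vf\le E_\beta g$.
For $\tau=(\beta,\vf,\eta)$ we have $\delta\in X_\tau$, so $X_\tau$ is uncountable by (b).
Hence, for any $N$, we can choose $\alpha_1<\ldots<\alpha_N$ in $X_\tau$, with witnesses $u_i,v_i$ as in (\ref{witness}), so that $u_i\in\fA_{\alpha_{i+1}}$ for $i<N$. Put
\[ h=\bigvee_{i\le N}u_i\in\UU,\qquad Z_i=E_{\alpha_i}u_i-u_i,\qquad Z=\sum_{i\le N}Z_i.\]
For $i<j$ the function $Z_i$ is $\fM_{\alpha_j}$-measurable and $E_{\alpha_j}Z_j=0$, so $E_\beta(Z_iZ_j)=0$.
As $|Z_i|\le 1$, we get $E_\beta (Z^2)\le N$, and hence $E_\beta|Z|\le\sqrt{N}$.

Outside $h$ we have $Z=\sum_i E_{\alpha_i}u_i\ge\eta\sum_i v_i$. Therefore, on the whole space,
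\[ \frac1N\sum_{i\le N}v_i\le h+\frac{|Z|}{\eta N}.\]
Applying $E_\beta$, we obtain $\vf\le E_\beta h+1/(\eta\sqrt{N})$. Thus $E_\beta h\ge E_\beta g-2\eps$ if $N$ is large enough.
\end{proof}

\begin{remark}\label{normal}
Kunen's proof that his space is hereditarily Lindel\"of relies on the fact that the measure vanishes on nowhere dense sets.
This is impossible for a Radon probability measure $\mu$ vanishing on points if $H(K)$ is $\omega$-monolithic; compare \cite{BM97}.

Indeed, covering $K$, for every $n$, by finitely many cozero sets of measure less than $1/n$, we get a continuous map $\pi$ of $K$ onto a metrizable space $L$
with all fibres of measure zero. By Proposition \ref{crit}$(b)$, there is a countable $D\sub L$ such that $\sup_D f^\pi=\max f$ for every $f\in C(K)$.
Then $\pi^{-1}[D]$ is a dense null set. It is contained in an open set of measure less than $1$, whose complement is nowhere dense and has positive measure.
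\end{remark}

The continuum hypothesis fails in the model of Theorem \ref{main2}, and we have not been able to decide whether CH and SH together imply MH.
We also leave open whether a space as in Theorem \ref{main3} can exist when there are no Suslin lines.

\end{document}
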